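\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{latexsym}
\usepackage{amsmath}

\newcommand{\qed}{\hfill $\Box$}

\newtheorem{fact}{Fact}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\title{Maximum Weight Independent Sets for ($P_7$,Triangle)-Free Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Maximum Weight Independent Set (MWIS) problem, one looks for a heaviest set of mutually nonadjacent vertices in a vertex-weighted graph. The problem is NP-hard for triangle-free graphs, and no polynomial algorithm is known for $P_7$-free graphs. Brandst\"adt and Mosca proved that it is polynomial for ($P_7$,triangle)-free graphs, by a case analysis of the induced $5$-cycles. We give a short elementary proof of their theorem in which no cycles are analyzed. Three nested rounds of branching on a vertex reduce an instance with $n$ vertices to at most $n^3$ bipartite instances. The time bound improves from their estimate ${\cal O}(n^{13})$ to ${\cal O}(n^6)$.
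\end{abstract}

Keywords: independent sets; $P_7$-free graphs; triangle-free graphs; anti-neighborhood approach; Gy\'arf\'as path argument.

\section{Introduction}

A set of vertices of a graph $G$ is {\em independent} if no edge joins two of its members. The input of the Maximum Weight Independent Set (MWIS) problem is a graph $G$ with rational vertex weights $w$, and the task is to find an independent set of largest total weight. We write $\alpha_w(G)$ for this weight. The problem is NP-hard \cite{Karp1972}, even for unit weights and graphs without triangles \cite{Poljak1974}, whereas for bipartite graphs it is a minimum cut problem \cite{AMO1993}.

By $P_k$ and $C_k$ we mean the chordless path and the chordless cycle on $k$ vertices. A graph is {\em $F$-free} if it has no induced copy of $F$, and {\em $(F_1,F_2)$-free} if it is both $F_1$-free and $F_2$-free.

Lokshtanov et al. \cite{LVV2014} gave a polynomial algorithm for MWIS on $P_5$-free graphs, and Grzesik et al. \cite{GKPP2022} gave one for $P_6$-free graphs. For every fixed $k$, Gartland and Lokshtanov \cite{GL2020} solved the problem for $P_k$-free graphs in quasi-polynomial time. Polynomial time is open for $k \ge 7$; see \cite{CR2026} for a recent account.

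Among triangle-free graphs, the $P_6$-free ones have bounded clique-width \cite{BKM2006}. The next case was settled by Brandst\"adt and Mosca \cite{BM2018}: MWIS is polynomial for ($P_7$,triangle)-free graphs, with a time bound that they estimate as ${\cal O}(n^{13})$. They sort the $C_5$'s into types and eliminate one type after another, which requires a detailed study of the edges between two $C_5$'s and of the ways in which a vertex attaches to a bipartite component. Their theorem has been extended to ($P_7$,bull)-free graphs by Maffray and Pastor \cite{MP2018}, to ($S_{1,2,4}$,triangle)-free graphs by Brandst\"adt and Mosca \cite{BM2018b}, and to $P_7$-free graphs of bounded clique number by Chudnovsky et al. \cite{CCKPR2025}. The first two extensions keep the classification of the $C_5$'s, and the third rests on the theory of potential maximal cliques.

In this paper we give a short proof of the theorem of Brandst\"adt and Mosca, with time bound ${\cal O}(n^6)$. The only result used without proof is the algorithm for bipartite graphs. As in \cite{BM2018}, we follow the {\em anti-neighborhood approach}: an independent set either avoids a given vertex $v$, or contains $v$ and none of its neighbors, so
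\begin{equation}\label{branch}
\alpha_w(G) = \max \{\alpha_w(G-v),\; w(v)+\alpha_w(G-N[v])\}.
\end{equation}
The plan is as follows. After one round of branching we find an induced path $c,d,h,y$ (or a shorter one) such that every remaining edge has an end adjacent to $d$, $h$ or $y$. Taking $h$ into the solution leaves three independent sets: the neighbors of $d$, the other neighbors of $y$, and the rest. Then a single greedily chosen vertex removes all edges between two of these three sets, and what remains is bipartite.

The edge $cd$ is used in the same way in \cite{BM2018}, and our Fact \ref{contact} is a form of the ordering argument in Observation 2 and Lemma 2 there. Branching on a vertex with an extremal neighborhood occurs in both \cite{BM2018} and \cite{MP2018}. The path is grown by the method of Gy\'arf\'as \cite{Gyarfas1987}. The new ingredients are the use of this path to obtain three independent sets, and Lemma \ref{onevertex}, which turns three into two.

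\section{Notations and preliminary results}

Graphs are finite and simple, and {\em subgraph} always means induced subgraph. We write $N(v)$ for the set of neighbors of $v$, and put $N[v] := N(v) \cup \{v\}$ and $N_U(v) := N(v) \cap U$. The subgraph of $G$ with vertex set $U$ is $G[U]$. For a subgraph $F$ of $G$, we put $F-U := G[V(F) \setminus U]$ and $F-v := F-\{v\}$. A vertex outside $F$ {\em contacts} $F$ if it has a neighbor in $F$, and {\em misses} $F$ otherwise. A component is {\em nontrivial} if it has an edge. Note that in a triangle-free graph every set $N(v)$ is independent.

Throughout, $n$ is the number of vertices of the input graph, and an arithmetic operation on weights counts as one step. The standard reduction to a minimum cut gives:

\begin{theo}[see \cite{AMO1993}]\label{bipartite}
For bipartite graphs with at most $n$ vertices, MWIS can be solved in time ${\cal O}(n^3)$.
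\end{theo}

One round of branching costs a factor of $n$:

\begin{lemm}\label{round}
Let $F$ be a weighted graph with at most $n$ vertices, and let $t \ge n^2$. Suppose that for every connected subgraph $K$ of $F$ we can, in time ${\cal O}(t)$, choose some vertex $v \in V(K)$ and solve MWIS for $K-N[v]$. Then we can solve MWIS for $F$ in time ${\cal O}(nt)$.
\end{lemm}

{\bf Proof.} Treat each component $K$ of $F$ separately: choose $v$, solve MWIS for $K-N[v]$ by the hypothesis, solve it for $K-v$ recursively, and take the better solution according to (\ref{branch}). A chosen vertex is deleted and components are disjoint, so no vertex is chosen twice in this recursion. Thus there are at most $n$ choices. Each costs ${\cal O}(t)$, including the computation of the components of $K-v$.
\qed

\section{MWIS for ($P_7$,triangle)-free graphs}

In this section, $G$ denotes a connected ($P_7$,triangle)-free graph.

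\subsection{A short path whose neighborhood meets every edge}

\begin{fact}\label{contact}
Let $v \in V(G)$. If $G-N[v]$ has an edge, then some neighbor of $v$ contacts every nontrivial component of $G-N[v]$.
\end{fact}

{\bf Proof.} Choose $u \in N(v)$ contacting as many nontrivial components of $G-N[v]$ as possible, and suppose that $u$ misses one of them, say $T'$. As $G$ is connected, some $u' \in N(v)$ contacts $T'$. By the choice of $u$, some nontrivial component $T$ is contacted by $u$ and missed by $u'$. Take edges $ab$ of $T$ and $a'b'$ of $T'$ with $a \in N(u)$ and $a' \in N(u')$. Since there are no triangles, $b,a,u,v,u',a',b'$ is an induced $P_7$, a contradiction.
\qed

\begin{lemm}\label{path}
For every $v_1 \in V(G)$, we can find in time ${\cal O}(n^2)$ an induced path $v_1,\ldots,v_k$ with $k \le 4$ such that $V(G) \setminus (N(v_1) \cup \ldots \cup N(v_k))$ is independent.
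\end{lemm}

{\bf Proof.} Put $G_1 := G$. Suppose that a connected subgraph $G_i$ and a vertex $v_i$ of $G_i$ have been defined. If $G_i-N[v_i]$ has no edge, stop with $k := i$. Otherwise, Fact \ref{contact} applied to $G_i$ gives a neighbor $v_{i+1}$ of $v_i$ in $G_i$ that contacts all nontrivial components of $G_i-N[v_i]$. These components together with $v_{i+1}$ induce a connected subgraph, which we call $G_{i+1}$.

For each $j$, the vertex $v_j$ lies outside $G_{j+1}$, and $v_{j+1}$ is its only neighbor in $G_{j+1}$. Whenever $v_i$ is defined and $i \ge 2$, the graph $G_i-v_i$ has an edge $ab$ with $a \in N(v_i)$, and $b \notin N(v_i)$ since there are no triangles. Hence $v_1,\ldots,v_i,a,b$ is an induced path, and $i+2 \le 6$. So the process stops with $k \le 4$. Each step takes time ${\cal O}(n^2)$.

By construction, every edge of $G_i$ with no end in $N(v_i)$ is an edge of $G_i-N[v_i]$, and thus of $G_{i+1}$ if $i<k$. An edge of $G$ with no end in $N(v_1) \cup \ldots \cup N(v_k)$ would therefore be an edge of $G_k-N[v_k]$, and there is none.
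\qed

\subsection{From three independent sets to two}

\begin{lemm}\label{onevertex}
Let $c,d,y$ be three vertices of $G$ such that $cd$ is the only edge among them. Let $L$ be a nonempty subgraph of $G-N[c]$ such that
$$B := V(L) \setminus (N(d) \cup N(y))$$
is independent. Then we can find in time ${\cal O}(n^2)$ a vertex $x \in V(L)$ such that $L-N[x]$ is bipartite.
\end{lemm}

{\bf Proof.} Consider the independent sets
$$D := (V(L) \cap N(d)) \setminus N(y) \quad \mbox{and} \quad Y := (V(L) \cap N(y)) \setminus N(d).$$
We claim:
\begin{itemize}
\item[$(*)$] If $p \in D$ and $q \in B$ are nonadjacent, then one of $N_Y(p)$ and $N_Y(q)$ contains the other.
\end{itemize}
Indeed, if $a \in N_Y(p) \setminus N_Y(q)$ and $a' \in N_Y(q) \setminus N_Y(p)$, then $c,d,p,a,y,a',q$ is an induced $P_7$.

If $D \cup B = \emptyset$, then $V(L) \subseteq N(y)$ is independent and any $x$ will do. Otherwise choose $x \in D \cup B$ with $|N_Y(x)|$ maximum, and put $L' := L-N[x]$.

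Suppose that $x \in D$. By $(*)$ and the choice of $x$, every $q \in B \cap V(L')$ satisfies $N_Y(q) \subseteq N_Y(x)$. So $L'$ has no edge between $B$ and $Y$. Its vertices in $B \cup Y$ thus form an independent set, and its other vertices lie in the independent set $N(d)$.

Suppose that $x \in B$. In the same way, every $p \in D \cap V(L')$ satisfies $N_Y(p) \subseteq N_Y(x)$, so $L'$ has no edge between $D$ and $Y$. As $N(d)$ and $N(y)$ are independent, an edge of $L'$ inside $N(d) \cup N(y)$ would have to join $D$ to $Y$. The vertices of $L'$ in $N(d) \cup N(y)$ thus form an independent set, and its other vertices lie in the independent set $B$.

In both cases $L'$ is bipartite.
\qed

\subsection{The algorithm}

\begin{lemm}\label{structure}
Let $v \in V(G)$, and let $K$ be a connected subgraph of $G-N[v]$. Then $K$ has a vertex $h$ such that every nonempty subgraph $L$ of $K-N[h]$ has a vertex $x$ for which $L-N[x]$ is bipartite. Both $h$ and $x$ can be found in time ${\cal O}(n^2)$.
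\end{lemm}

{\bf Proof.} A shortest path in $G$ from $v$ to $K$ has at least two vertices outside $K$. Let $c,d$ be the last two of them, in this order. Then $c$ misses $K$ and $d$ contacts $K$. Apply Lemma \ref{path} to the connected graph $G[V(K) \cup \{c,d\}]$ with $v_1 := c$. As far as these vertices exist, we have $v_2 = d$ and $v_3,v_4 \in V(K)$. Let $h := v_3$ if $k \ge 3$, and let $h$ be any vertex of $K$ otherwise.

Let $L$ be a nonempty subgraph of $K-N[h]$; it contains no neighbor of $c$ or $h$. If $k \le 3$, then $V(L) \setminus N(d)$ is independent, so $L$ is bipartite and any $x$ will do. If $k=4$, put $y := v_4$. Then $cd$ is the only edge among $c,d,y$, and $V(L) \setminus (N(d) \cup N(y))$ is independent. Hence Lemma \ref{onevertex} provides $x$.
\qed

\medskip

Three rounds of branching now give the theorem of \cite{BM2018}, with a better time bound.

\begin{theo}\label{main}
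For $(P_7$,triangle$)$-free graphs with $n$ vertices, MWIS can be solved in time ${\cal O}(n^6)$.
\end{theo}

{\bf Proof.} Let $G$ be any connected subgraph of the input graph, $v$ any vertex of $G$, and $K$ any connected subgraph of $G-N[v]$. Choose $h \in V(K)$ by Lemma \ref{structure}.
\begin{enumerate}
\item[$(i)$] For every connected subgraph $L$ of $K-N[h]$, Lemma \ref{structure} and Theorem \ref{bipartite} let us choose $x \in V(L)$ and solve MWIS for $L-N[x]$ in time ${\cal O}(n^3)$. So Lemma \ref{round} solves MWIS for $K-N[h]$ in time ${\cal O}(n^4)$.
\item[$(ii)$] Since $(i)$ holds for every $K$, Lemma \ref{round} solves MWIS for $G-N[v]$ in time ${\cal O}(n^5)$.
\item[$(iii)$] Since $(ii)$ holds for every $G$, Lemma \ref{round} solves MWIS for the input graph in time ${\cal O}(n^6)$. \qed
\end{enumerate}

\section{Concluding remarks}

The algorithm solves at most $n^3$ bipartite instances. In \cite{BM2018} each such instance is charged ${\cal O}(n^4)$; with that accounting our bound would read ${\cal O}(n^7)$, to be compared with ${\cal O}(n^{13})$.

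Brandst\"adt and Mosca also note that their method covers the maximal independent sets by polynomially many bipartite subgraphs \cite[Theorem 3]{BM2018}. Our proof gives this in the following explicit form.

\begin{theo}\label{cover}
Given a connected $(P_7$,triangle$)$-free graph $G$ with $n$ vertices, we can compute in polynomial time at most $n^3$ bipartite subgraphs of $G$ such that each independent set of $G$ lies in one of them.
\end{theo}

{\bf Proof.} We first show that every subgraph of $G$ has at most one nonbipartite component (compare \cite[Observation 1]{BM2018}). Otherwise there are disjoint chordless odd cycles $C,C'$ with no edge between them. Let $p_1,\ldots,p_r$, $r \ge 1$, be the interior of a shortest path from $C$ to $C'$ in $G$. Since $C$ is odd and $N(p_1)$ is independent, two consecutive vertices of $C$ are nonadjacent to $p_1$. So $C$ has three consecutive vertices of which exactly the first is adjacent to $p_1$. The same holds for $C'$ and $p_r$. This gives an induced path on $r+6 \ge 7$ vertices, a contradiction.

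Call a family of bipartite subgraphs of $F$ a {\em cover} of $F$ if each independent set of $F$ lies in one of them. A bipartite subgraph $F$ of $G$ has the cover $\{F\}$. For any other subgraph $F$, let $K$ be its nonbipartite component; a cover of $K$ becomes a cover of $F$ when the other components are added to each member. For $v \in V(K)$, a cover of $K$ is formed by a cover of $K-v$ together with a cover of $K-N[v]$ with $v$ added to each member. Thus the recursion of Lemma \ref{round} also constructs covers, and one round multiplies the bound on their size by at most $n$. The three rounds in the proof of Theorem \ref{main} give a cover of $G$ of size at most $n^3$.
\qed

\medskip

{\em Remark}. The covering statement is given in \cite{BM2018} without the word ``connected'', but this hypothesis is needed. The disjoint union of $k$ copies of $C_5$ has $5^k$ maximal independent sets. A bipartite subgraph omits a vertex of every copy, and so contains at most $3^k$ of them. This has no bearing on MWIS, where components are solved separately.

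\end{document}
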